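# An exact scaling law for entropy production at bifurcations of chemical reaction networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** At a bifurcation of a macroscopic chemical reaction network, the exponents of the variance and of the parametric response of entropy production are known to obey $\alpha-2\beta\ge0$. This bound misses the true variance exponent at pitchfork, transcritical, Hopf, and period-doubling points. We show that the missing quantity is the order-parameter exponent $b$. A Cramér–Rao bound in a frame that moves with the control parameter gives $\alpha-2\beta\ge2b$, so that even a kink in the mean forces divergent fluctuations at a continuous transition. When a single critical mode is driven transversally and the variance diverges, the bound is an equality, however degenerate the nonlinearity. This determines the exponents at arbitrary codimension and yields a universal amplitude ratio. Explicit networks show that no stronger linear inequality holds for $\beta\ge0$.

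*Introduction.—* The exponents of an equilibrium critical point are not independent. Thermodynamic stability ties the specific heat, the susceptibility, and the order parameter together through the Rushbrooke inequality [1], and scaling turns this inequality into an equality [2]. Stochastic thermodynamics [3] and its macroscopic limit [4] make it possible to seek similar laws for dissipation. Singular current fluctuations have been found in chemical oscillators [5], in the Schlögl model [6], and in driven spin systems [7].

Tamano and Saito [8] recently classified these singularities for reversible reaction networks. They obtained the variance exponent $\alpha$ and the response exponent $\beta$ at four generic bifurcations, and proved $\alpha-2\beta\ge0$ in general. They later found $\alpha=1$ at period doubling [9]. Remlein and Esposito [10] showed that time averages generically have a kink at a Hopf point. Among these five bifurcations, the inequality is saturated only at the saddle-node. At three of them it predicts no divergence at all.

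In this paper, we close this gap by including the exponent $b$ of the order parameter. We prove the general inequality $\alpha-2\beta\ge2b$ [Eq. (12)]. For bifurcations with one transversally driven critical mode, we prove the equality $\alpha=\max\{0,2\beta+2b\}$ together with its amplitude [Eqs. (7)–(9)]. No genericity is required of the nonlinear terms or of the coupling between entropy production and the critical mode. Table I lists the resulting exponents. We also prove that the inequality is optimal [Eq. (13)].

| Bifurcation | $(q,k)$ | $\beta$ | $b$ | Bound $2\beta$ of [8] | $\alpha=2\beta+2b$ |
|---|---|---|---|---|---|
| Transcritical | (1,1) | 0 | 1 | 0 | 2 |
| Pitchfork | (2,1) | 1/2 | 1/2 | 1 | 2 |
| Hopf, period doubling, symmetric pitchfork | (2,2) | 0 | 1/2 | 0 | 1 |
| Degenerate Hopf (Bautin) | (4,2) | 1/2 | 1/4 | 1 | 3/2 |
| **Any branching** | $(q,k)$ | $1-k/q$ | $1/q$ | $2(q-k)/q$ | $2(q-k+1)/q$ |
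| Saddle-node of fixed points or cycles | (2,1) | 1/2 | 0 | 1 | 1 |
| **Any fold** | $(q,k)$ | $1-k/q$ | 0 | $2(q-k)/q$ | $2(q-k)/q$ |

TABLE I. Exponents on the bifurcating branch. The integers $q$ and $k$ are defined in Eq. (10). A negative entry for $\alpha$ is to be read as zero.

Our bound belongs to the family of fluctuation–response inequalities [11]. Exact fluctuation–response identities are also known [12,13], but they involve a complete set of perturbations, whereas we use one. Discarding the part of a perturbation that is a change of coordinates is the idea behind unfolding theory [14]. Redundant parametrizations are used in a similar spirit to lower Fisher information in quantum metrology [15], and time rescaling is a standard tool for uncertainty relations [16].

*Setup of the reaction network.—* We consider a well-mixed reversible network in a volume $\Omega$. Reaction $\rho$ has mass-action fluxes $J_{\pm\rho}(x,\theta)$, changes the molecule numbers by $\nabla_\rho$, and releases the entropy $\mu_\rho(\theta)$ to the environment. The parameter $\theta$ controls the chemostats, and $\varepsilon=\theta-\theta_c$. For $\Omega\to\infty$, the concentrations and the entropy production rate obey
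$$
\dot x=F=\sum_\rho\nabla_\rho(J_{+\rho}-J_{-\rho}),\qquad \sigma=\sum_\rho\mu_\rho(J_{+\rho}-J_{-\rho}).\tag{1}
$$
We write $S=\partial_xF$, $\mathcal A_\rho=J_{+\rho}+J_{-\rho}$, and $D=\sum_\rho\mathcal A_\rho\nabla_\rho\nabla_\rho^{T}$. Conserved quantities are eliminated, and all trajectories considered stay in a fixed compact set of positive concentrations. Hence $D$ is uniformly positive definite. Time averages over $[0,\tau]$ are denoted by $\langle\cdot\rangle_\tau$ and their long-time limits by $\langle\cdot\rangle$, with $\bar\sigma=\langle\sigma\rangle$. Constants $C$ do not depend on $\varepsilon$ or $\tau$.

A *reference state* is a fixed point $x_0(\theta)$, or a periodic orbit $x_0(\varphi,\theta)$ with phase $\varphi$ and frequency $\omega_0(\theta)$, that continues smoothly through $\theta_c$. It need not be stable. For a fixed point we put $\omega_0=1$. Let $\sigma_0(\theta)$ be its mean entropy production rate and $\mathrm{dist}(x)$ the distance from it. The excess rate and the order parameter are
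$$
\Delta\sigma=\bar\sigma-\sigma_0,\qquad m=\langle\mathrm{dist}^2\rangle^{1/2}.\tag{2}
$$
When no reference is available, as at a saddle-node point, we put $\mathrm{dist}=\omega_0=1$ and take $\sigma_0$ constant.

On a given side of $\theta_c$, we define the exponents by
$$
1+\mathrm{Var}\,\sigma\asymp|\varepsilon|^{-\alpha},\qquad|\partial_\theta\Delta\sigma|\asymp|\varepsilon|^{-\beta},\qquad m\asymp|\varepsilon|^{b}.\tag{3}
$$
Here $\asymp$ means that the ratio stays between two positive constants. A positive $\beta$ is the exponent of Ref. [8], because $\sigma_0$ is smooth. A kink has $\beta=0$. On a side where the attractor is the reference itself, $\Delta\sigma=m=0$ and our relations are empty.

*Formulas of fluctuation and response.—* As in Ref. [8], we take $\Omega\to\infty$ first. The Gaussian limit of the entropy released up to time $\tau$ has the following variance per unit volume and time [8,17]:
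$$
V_\tau=\Big\langle\sum_\rho\mathcal A_\rho(\mu_\rho+\nabla_\rho\cdot p)^2\Big\rangle_\tau,\qquad-\dot p=S^Tp+\partial_x\sigma,\quad p(\tau)=0.\tag{4}
$$
At a stable fixed point, $\mathrm{Var}\,\sigma=\lim V_\tau$ is obtained by setting $p=-(S^T)^{-1}\partial_x\sigma$.

On a stable cycle of frequency $\omega$, $V_\tau$ keeps oscillating. It approaches a quadratic function $V(\delta)$ of $\delta=\sigma(x(\tau))-\bar\sigma$, given by Eq. (4) with a periodic $p$. This is shown in Sec. S.I of the Supplemental Material (SM). We define $\mathrm{Var}\,\sigma=V(0)$. The phase average used in Ref. [9] is
$$
\bar V=V(0)+\langle\delta^2\rangle\langle Z\cdot DZ\rangle,
$$
where $Z$ is the phase response curve [18]. Every lower bound on $\mathrm{Var}\,\sigma$ therefore holds for $\bar V$ as well.

Much of the effect of $\theta$ is merely to displace the reference state and to change its clock. We remove this part. Choose a smooth field $u(x,\theta)$ that equals $\partial_\theta x_0$ on the reference, with $u=0$ if there is none. Put $\kappa=\partial_\theta\ln\omega_0$ and
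$$
h=\partial_\theta F+Su-(\partial_xu)F-\kappa F.\tag{5}
$$
This is the perturbation seen in the comoving frame. It vanishes on the reference state, so that $\langle|h|^2\rangle\le Cm^2$. For stable cycles, and for stable fixed points with $\delta=0$, we find (Sec. S.I)
$$
R(\delta):=\partial_\theta\Delta\sigma+\delta\,\partial_\theta\ln(\omega/\omega_0)=\langle p\cdot h\rangle+O(m).\tag{6}
$$
The same vector $p$ thus governs fluctuation and response. The noise acts on it with strength of order one, while the control parameter acts with strength of order $m$.

*Scaling law for the diverging behavior.—* Suppose that the attractor is a linearly stable fixed point or cycle for $\varepsilon\ne0$. We treat three classes, in any dimension. In each, $\ell$ denotes the critical solution of $-\dot\ell=S^T\ell$ at $\theta_c$, or its complex amplitude at a Hopf point.

- **Branching.** The attractor branches off the reference as a simple eigenvalue $\lambda$ crosses zero, a simple pair $\lambda,\lambda^*$ crosses the imaginary axis, or a simple multiplier $\pm e^{2\pi\lambda/\omega_0}$ of the return map crosses $\pm1$. The other modes are stable, and $\mathrm{Re}\,\lambda'(\theta_c)\neq0$.
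- **Fold** ($m=1$). The attractor tends to a fixed point with $\dim\ker S=1$, or converges with its period to a cycle whose linearized return map fixes exactly one direction. Moreover, $\langle\ell\cdot\partial_\theta F\rangle\ne0$.
- **Homoclinic loop.** The reference is a hyperbolic saddle, and the cycle tends to a homoclinic orbit $\gamma(t)$, uniformly over one period. The bounded adjoint solution $\ell$ along $\gamma$ is unique up to a factor, and $\int\ell\cdot\partial_\theta F\,dt\ne0$.

In each class, along any sequence $\theta\to\theta_c$, *the variance diverges if and only if $|\partial_\theta\Delta\sigma|/m$ diverges, and then*
$$
\frac{m^2\,\mathrm{Var}\,\sigma}{(\partial_\theta\Delta\sigma)^2}\to K^2.\qquad\text{Hence}\qquad\boxed{\alpha=\max\{0,\,2\beta+2b\}.}\tag{7}
$$
For the three classes, respectively,
$$
K^2=\frac{\langle\ell^*\cdot D\ell\rangle}{(\mathrm{Re}\,\lambda')^2},\qquad\frac{\langle\ell\cdot D\ell\rangle}{\langle\ell\cdot\partial_\theta F\rangle^2},\qquad\frac{\int\ell\cdot D\ell\,dt\int|\gamma-x_0|^2dt}{\left(\int\ell\cdot\partial_\theta F\,dt\right)^2}.\tag{8}
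$$
In the first expression $\ell\cdot r=1$, where the right critical mode $r$ is normalized by $\langle|r_\perp|^2\rangle=1$. Here $r_\perp$ is the part of $r$ normal to a reference cycle, and $r_\perp=r$ for a reference fixed point. The same limit holds for $\bar V$ when $(\partial_\theta\Delta\sigma)^2$ is replaced by the phase average of $R(\delta)^2$.

The proof, given in Sec. S.II, needs no normal form. Whenever $p$ is large, it aligns with $\ell$. All dependence on the nonlinear terms and on the weights $\mu_\rho$ then sits in the size of $p$, which cancels between Eqs. (4) and (6).

For branching, $K$ can be measured on the side where the reference is stable. There, let $\chi$ be $\Omega$ times the Gaussian mean squared distance from the reference, and let $t_r=1/|\mathrm{Re}\,\lambda|$, both taken at the same $|\varepsilon|$. Whenever the variance diverges,
$$
\frac{m^2\,\mathrm{Var}\,\sigma}{(\varepsilon\,\partial_\theta\Delta\sigma)^2\,\chi\,t_r}\to\begin{cases}1&\text{at a Hopf point},\\2&\text{at any other branching}.\end{cases}\tag{9}
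$$
This amplitude ratio is independent of the network.

*Exponents at arbitrary codimension.—* For branchings and folds, the attractors lie on an analytic curve parametrized by the amplitude $a$ of the critical mode (Sec. S.II). For folds we choose $\sigma_0=\bar\sigma(\theta_c)$. Then
$$
\varepsilon\propto a^q,\qquad\Delta\sigma\propto a^k\tag{10}
$$
at leading order, with positive integers $q$ and $k$. Both are even for Hopf and period-doubling points. This gives $\beta=1-k/q$, with $b=1/q$ for branching and $b=0$ for folds. Equation (7) then completes Table I. If $\Delta\sigma$ vanishes identically, the variance is bounded.

The table reproduces the exponents of Refs. [8,9] on the bifurcating branch. The fold $(3,1)$ gives the Schlögl values $\alpha=4/3$ and $\beta=2/3$ [6]. The table also settles the symmetry-protected and fine-tuned cases excluded in Ref. [8]. For example, at a nondegenerate Hopf point the variance diverges exactly when the mean has a kink, and it is bounded for every higher member of the hierarchy of Ref. [10].

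At a homoclinic loop, $m^2\asymp1/T$, where $T$ is the period. A divergent variance therefore exceeds the squared response by a factor of order $T$.

*Robust inequality among the exponents $\alpha$, $\beta$, and $b$.—* We now drop all assumptions on the type of bifurcation. Let the initial point and the observation time follow the comoving frame, so that $dx(0)/d\theta=u$ and $d\tau/d\theta=-\kappa\tau$. For every trajectory and every $\tau$, we prove in Sec. S.III that
$$
\Big|\frac{d\langle\sigma\rangle_\tau}{d\theta}-s_\tau\Big|^2\le i_\tau V_\tau,\qquad i_\tau=\langle h\cdot D^{-1}h\rangle_\tau\le Cm_\tau^2.\tag{11}
$$
Here $m_\tau^2=\langle\mathrm{dist}^2\rangle_\tau$, and the regular term satisfies $|s_\tau-\partial_\theta\sigma_0|\le C(m_\tau+1/\tau)$.

The Fisher information used in Ref. [8] remains of order one at $\theta_c$, whereas $i_\tau$ vanishes with the order parameter. At long times we obtain
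$$
|\partial_\theta\Delta\sigma|\le Cm\big(1+\sqrt{\mathrm{Var}\,\sigma}\big),\qquad\text{and hence}\qquad\boxed{\alpha-2\beta\ge2b.}\tag{12}
$$
For attractors other than linearly stable fixed points and cycles, we require that $\bar\sigma$ be locally independent of the initial point. We then read $m$ and $\mathrm{Var}\,\sigma$ as the upper limits defined in Sec. S.III.

Equation (12) reduces to the inequality of Ref. [8] for $b=0$ and is strictly stronger for $b>0$. In the latter case it has three consequences, valid for any number of critical modes:

- A kink in the mean forces $\alpha\ge2b>0$.
- If $|\Delta\sigma|\asymp m$, then $b=1-\beta$ and $\alpha\ge2$.
- If $|\Delta\sigma|\asymp m^2$, then $2b=1-\beta$ and $\alpha\ge1+\beta$.

The inequality is also optimal. Among triples $(\alpha,\beta,b)$ with $\beta\ge0$, the closed convex hull of those attained by reversible mass-action networks is exactly
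$$
\beta\ge0,\qquad b\ge0,\qquad\beta+b\le1,\qquad\alpha\ge2\beta+2b.\tag{13}
$$
The networks are constructed in the End Matter. Every universal non-strict linear inequality among these exponents therefore follows from Eq. (13).

*Concluding remarks.—* The fluctuation of entropy production, its response, and the order parameter obey a three-exponent inequality that becomes an equality for a single transversally driven mode. In that case the variance exponent can be read from the deterministic bifurcation diagram alone. The proofs of Eqs. (7)–(12) do not use the values of $\mu_\rho$, so these relations apply to any reaction current.

We have not proved equality for several simultaneous critical modes, for tori, or for a saddle-node on an invariant circle. All results take the macroscopic limit first. It remains open how the amplitude ratio (9) crosses over in the finite-size critical window.

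## End Matter

*Networks that span the region (13).—* Every attainable triple with $\beta\ge0$ lies in the region. Indeed, Eq. (12) gives the last inequality. Lemma 1 below gives $|\Delta\sigma|\le Cm$, and integrating Eq. (3) then gives $\beta+b\le1$.

For the converse, take two isomers X and W with concentrations $1+y$ and $1-y$. Take chemostats with $[\mathrm A]=3/2$, $[\mathrm B]=1/2$, and $[\mathrm U_\pm]=1\pm\varepsilon$. For a catalyst complex Y made of X, W, and $\mathrm U_\pm$, consider
$$
\mathrm{A+W+Y\rightleftharpoons B+X+Y},\qquad\mathrm{A+X+Y\rightleftharpoons B+W+Y},\qquad\mathrm{A+Y\rightleftharpoons B+Y}.
$$
Each reaction has equal forward and backward rate constants, so $\mu_\rho=\ln3$. Summing over finitely many complexes gives
$$
\dot y=(1-2y)\Pi_1-(1+2y)\Pi_2,\qquad\frac{\sigma}{\ln3}=(1-2y)\Pi_1+(1+2y)\Pi_2+\Pi_3.
$$
The $\Pi_i$ are arbitrary positive combinations of monomials in $1\pm y$ and $1\pm\varepsilon$. Every polynomial that is strictly positive on $[-1,1]^2$ has this form [19].

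Fix positive integers $j,q,k$ with $k\le q$, and an odd integer $\nu>q+1$. Let $G=y(\varepsilon^j-y^q)$ and $g(t)=1+t+\dots+t^{\nu-1}$, which is positive for all real $t$. Choose
$$
\Pi_{1,2}=Lg(\pm2y)\pm G/2,\qquad\Pi_3=L'+y^k-(1-2y)\Pi_1-(1+2y)\Pi_2.
$$
These are positive on the square when $L$, and then $L'$, are large. Since $(1-t)g(t)=1-t^\nu$, we obtain
$$
\dot y=y(\varepsilon^j-y^q)-2L(2y)^\nu,\qquad\sigma=(L'+y^k)\ln3.
$$
The reference is $y=0$. For small $\varepsilon>0$ there is a stable fixed point $y\asymp\varepsilon^{j/q}$ with $S\simeq-qy^q$. Equation (4) gives $\mathrm{Var}\,\sigma\asymp y^{2(k-1-q)}$, so
$$
(\alpha,\beta,b)=\Big(\frac{2j(q+1-k)}q,\;1-\frac{jk}q,\;\frac jq\Big).
$$
As $q\to\infty$, the choices $(j,k)=(1,1)$ and $(1,q)$ approach $(2,1,0)$ and $(0,0,0)$. The choice $j=q$, $k=1$ gives $(2j,0,1)$ for every $j\ge1$. These are the three vertices and the unbounded direction of the region, which proves Eq. (13). The last family with $j\ge2$ also shows that Eq. (7) needs the condition $\lambda'\ne0$.

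*A transcritical example.—* The model in the End Matter of Ref. [8] has $\dot x=-(x-\frac12)(x-\theta)(x-2)$ and $\theta_c=2$. Take $x_0=2$ as the reference. For $\varepsilon>0$, we have $m=\varepsilon$ and $\lambda'=3/2$. The three activities at $\theta_c$ are 16, 6, and 30, so $D=52$ and $K^2=208/9$.

The mean has a kink of size $s=\partial_x\sigma=7\ln\frac72+10\ln\frac{11}2$. Equation (7) therefore gives $\mathrm{Var}\,\sigma\simeq208s^2/(9\varepsilon^2)$. This agrees with Eq. (4), where $p\simeq2s/(3\varepsilon)$.

# Supplemental Material

## S.I. Formulas of fluctuation and response

### A. Linear-noise variance

By Kurtz's central limit theorem [17], the fluctuations of the molecule numbers and of the released entropy, divided by $\sqrt\Omega$, converge to the solution of
$$
d\xi=S\xi\,dt+\sum_\rho\nabla_\rho\sqrt{\mathcal A_\rho}\,dW_\rho,\qquad dw=\partial_x\sigma\cdot\xi\,dt+\sum_\rho\mu_\rho\sqrt{\mathcal A_\rho}\,dW_\rho.
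$$
Here $\xi(0)=0$, $w(0)=0$, and the $W_\rho$ are independent Wiener processes. With $p$ as in Eq. (4),
$$
d(w+p\cdot\xi)=\sum_\rho(\mu_\rho+\nabla_\rho\cdot p)\sqrt{\mathcal A_\rho}\,dW_\rho.
$$
Since $p\cdot\xi$ vanishes at both ends, the Itô isometry gives Eq. (4).

### B. The comoving frame

For a reference fixed point, we take $u=\partial_\theta x_0$, independent of $x$. For a reference cycle, we extend $\partial_\theta x_0$ to a tubular neighborhood and cut it off smoothly. Put $f=\partial_\theta\sigma+u\cdot\partial_x\sigma$.

**Lemma 1.** *We have $|h|\le C\,\mathrm{dist}$. Along every trajectory,*
$$
|\langle f\rangle_\tau-\partial_\theta\sigma_0|+|\langle\sigma\rangle_\tau-\sigma_0|\le C(m_\tau+1/\tau).
$$

*Proof.* Without a reference, the claims only assert boundedness. Otherwise, differentiate $\omega_0\partial_\varphi x_0=F(x_0,\theta)$ with respect to $\theta$. For a fixed point, both sides of this equation are zero. The result is
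$$
\kappa F+(\partial_xu)F=\partial_\theta F+Su
$$
on the reference. Thus $h$ vanishes there, and smoothness gives the first claim.

On the reference, $f$ is the total derivative of $\sigma(x_0(\varphi,\theta),\theta)$ with respect to $\theta$. Its phase average is therefore $\partial_\theta\sigma_0$. Hence $f-\partial_\theta\sigma_0=\omega_0\partial_\varphi\psi$ for a smooth periodic $\psi$, with $\psi=0$ for a fixed point.

Extend $\psi$ smoothly. The function $f-\partial_\theta\sigma_0-F\cdot\partial_x\psi$ vanishes on the reference and is thus $O(\mathrm{dist})$. The term $F\cdot\partial_x\psi$ is a total time derivative, so its average is $O(1/\tau)$. Finally, $\langle\mathrm{dist}\rangle_\tau\le m_\tau$. The same argument applies to $\sigma-\sigma_0$. ∎

### C. Stable fixed points and cycles

**Lemma 2.** *On a linearly stable cycle, the adjoint equation in (4) has, for each $\delta$, a unique periodic solution with*
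$$
p\cdot F+\sigma=\bar\sigma+\delta.\tag{S1}
$$
*Let $V(\delta)$ be the average in Eq. (4) evaluated with this solution. At fixed $\theta$, $V_\tau-V(\sigma(x(\tau))-\bar\sigma)\to0$. Equation (6) holds on the cycle, and with $\delta=0$ at a stable fixed point.*

*Proof.* The periodic solutions of $\dot\eta=S\eta$ are the multiples of $F$, and $\langle\partial_x\sigma\cdot F\rangle=0$. By the Fredholm alternative, a periodic $p$ exists. It is unique up to a multiple of the periodic homogeneous solution $Z$, normalized by $Z\cdot F=1$.

Since $\dot F=SF$, the quantity $p\cdot F+\sigma$ is conserved. Equation (S1) therefore selects $p=p|_{\delta=0}+\delta Z$. Averaging over $\delta$, whose phase average is zero, gives the formula for $\bar V$.

The solution with $p(\tau)=0$ satisfies Eq. (S1) with $\delta=\sigma(x(\tau))-\bar\sigma$. It differs from the periodic solution by a homogeneous solution orthogonal to $F$. Such a solution contains only stable Floquet modes and decays exponentially in $\tau-t$. This proves the convergence.

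Now write the cycle as $x(\varphi,\theta)$, with $\omega\partial_\varphi x=F$. Differentiating with respect to $\theta$ shows that the periodic function $\eta=\partial_\theta x-u(x)$ obeys
$$
\dot\eta=S\eta+h-F\,\partial_\theta\ln(\omega/\omega_0).
$$
Integration by parts and $\langle p\cdot F\rangle=\delta$ give
$$
\partial_\theta\bar\sigma-\langle f\rangle=\langle\partial_x\sigma\cdot\eta\rangle=\langle p\cdot(\dot\eta-S\eta)\rangle=\langle p\cdot h\rangle-\delta\,\partial_\theta\ln(\omega/\omega_0).
$$
Lemma 1 then yields Eq. (6). At a fixed point, the same computation applies with $F=\dot\eta=0$. ∎

## S.II. The scaling law

### A. Reduction to an alignment lemma

Take any sequence $\theta\to\theta_c$, with each $\delta$ in the range of $\sigma-\bar\sigma$ on the attractor. Put $P=\langle p\cdot Dp\rangle^{1/2}$. The triangle inequality in Eq. (4) and Lemmas 1 and 2 give
$$
\sqrt{V(\delta)}=P+O(1),\qquad\frac{R(\delta)}m=\frac{\langle p\cdot h\rangle}m+O(1),\qquad|\langle p\cdot h\rangle|\le CPm.\tag{S2}
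$$

**Lemma 3.** *In each of the three classes, $P\to\infty$ implies $|\langle p\cdot h\rangle|/(Pm)\to1/K$.*

The proof is given in the next two subsections. If $P$ is bounded along a subsequence, so are $V$ and $R/m$, by Eq. (S2). If $P\to\infty$, both diverge and $m^2V/R^2\to K^2$. Setting $\delta=0$ proves Eq. (7).

The sequence of $\delta$ was arbitrary. Hence, for each $\zeta>0$, there is a constant $C_\zeta$ such that
$$
|V(\delta)-K^2R(\delta)^2/m^2|\le\zeta V(\delta)+C_\zeta
$$
near $\theta_c$, uniformly in $\delta$. Averaging over the phase proves the statement for $\bar V$.

### B. Proof of Lemma 3 for folds and branchings

It suffices to show that every subsequence has a further subsequence with the stated limit. Put $N=\max|p|$, which tends to infinity.

As a function of phase, $p/N$ solves a linear equation with convergent coefficients and a source of order $1/N$. By the Arzelà–Ascoli theorem, a subsequence converges uniformly to a nonzero periodic solution $\hat p$ of the homogeneous adjoint equation at $\theta_c$.

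For fixed-point attractors, $\hat p$ is a constant left null vector of $S$. If the limiting state is a cycle, dividing Eq. (S1) by $N$ gives $\hat p\cdot F=0$. Then $\hat p$ is a left eigenvector, with eigenvalue one, of the linearized return map, or of its square at period doubling. Except at a Hopf point, we conclude that $\hat p=z\ell$ with a real $z\ne0$.

*Folds.* Here $m=1$ and $h=\partial_\theta F$. The ratio in Lemma 3 tends to $|\langle\ell\cdot\partial_\theta F\rangle|/\langle\ell\cdot D\ell\rangle^{1/2}$, as claimed.

For branchings, let $y$ be the displacement from the nearest point of the reference. Since $h$ vanishes on the reference,
$$
h=(\partial_xh)y+O(|y|^2).\tag{S3}
$$
For a reference fixed point, $\partial_xh=dS_0/d\theta$ with $S_0=S(x_0(\theta),\theta)$. First-order perturbation theory then gives $\ell\cdot(\partial_xh)r=\lambda'$ at $\theta_c$.

*Stationary branching.* From $0=S_0y+O(m^2)$ we get $y/m\to\pm r$. Therefore $\langle p\cdot h\rangle/(Nm)\to\pm z\lambda'$ and $P^2/N^2\to z^2\ell\cdot D\ell$, which proves the claim.

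*Hopf branching.* We have $\omega\partial_\varphi y=S_0y+O(|y|^2)$. The compactness argument, applied to $y/\max|y|$, shows that $\max|y|\asymp m$. After a shift of phase, it gives
$$
\frac ym\to\hat y=\frac{re^{i\varphi}+\mathrm{c.c.}}{\sqrt2},\qquad\hat p=\frac{z\ell e^{-i\varphi}+\mathrm{c.c.}}{\sqrt2}
$$
with a complex $z\neq0$. The equation for $y$ shows that $\partial_\varphi y/m$ converges as well.

Equation (S1) implies $\omega\langle p\cdot\partial_\varphi y\rangle=\delta=O(m)$. Dividing by $Nm$, we find
$$
0=\langle\hat p\cdot\partial_\varphi\hat y\rangle=-\mathrm{Im}\,z.
$$
Thus $z$ is real. By Eq. (S3), $\langle p\cdot h\rangle/(Nm)\to z\,\mathrm{Re}\,\lambda'$. Together with $P^2/N^2\to z^2\ell^*\cdot D\ell$, this proves the claim.

*Branching from a cycle.* Let $T$ be the period of the reference at $\theta_c$, doubled if the multiplier is $-1$. On a Poincaré section, the attractor and the reference are fixed points of the same return map, iterated twice in the latter case. Their normalized difference therefore tends to the critical eigenvector. Propagation by the linearized flow gives $y/m\to\pm r_\perp(t)$ uniformly.

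Because $h$ vanishes along the reference, $(\partial_xh)F=0$ there. We may thus replace $r_\perp$ by $r$ in Eq. (S3), and
$$
\frac{\langle p\cdot h\rangle}{Nm}\to\pm z\langle\ell\cdot(\partial_xh)r\rangle,\qquad\frac{P^2}{N^2}\to z^2\langle\ell\cdot D\ell\rangle.
$$

It remains to identify the first average with $\lambda'$. Let $\Psi_\theta$ solve $\partial_\theta\Psi=u(\Psi,\theta)$ with $\Psi_{\theta_c}=\mathrm{id}$, and define
$$
\tilde F_\theta=\frac{\omega_0(\theta_c)}{\omega_0(\theta)}(\partial_x\Psi_\theta)^{-1}F(\Psi_\theta,\theta).
$$
This field has a periodic solution that does not depend on $\theta$ and has the multipliers of the reference. Moreover, $\partial_\theta\tilde F=h$ at $\theta_c$.

Apply first-order perturbation theory to its monodromy matrix, acting on vectors modulo the fixed direction $F$. The derivative of the critical multiplier over time $T$ is
$$
\lambda'T=\int_0^T\ell\cdot(\partial_xh)r\,dt.
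$$
This completes the local cases.

### C. Proof of Lemma 3 for homoclinic loops

Let $T\to\infty$ be the period, $y=x-x_0$, and $N=\max|p|$. We use the roughness of exponential dichotomies [20] in the following form. If $B(t)$ is uniformly close enough to a fixed hyperbolic matrix on $[t_1,t_2]$, then every solution of $\dot v=Bv+e$ satisfies
$$
|v(t)|\le C\big(e^{-c(t-t_1)}|v(t_1)|+e^{-c(t_2-t)}|v(t_2)|+\sup|e|\big),
$$
where $C$ and $c>0$ do not depend on the interval.

For a large fixed $t_1$, the cycle stays near the saddle on $[t_1,T-t_1]$. The estimate applies there to $p$. It also applies to $y$, with $B=\int_0^1S(x_0+sy)\,ds$ and no source. By periodicity, for $|t|\le T/2$,
$$
|y(t)|+|h(x(t))|\le Ce^{-c|t|},\qquad|p(t)|\le C(1+Ne^{-c|t|}).\tag{S4}
$$
Thus $P^2\le C(1+N^2/T)$, and $P\to\infty$ forces $T/N^2\to0$.

By Eq. (S4), $|p|$ attains its maximum at bounded $t$. A subsequence of $p/N$ therefore converges locally uniformly to a nonzero bounded adjoint solution along $\gamma$, which must be $z\ell$. Equation (S4) and $T/N^2\to0$ control the tails of the integrals, so
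$$
\frac{TP^2}{N^2}\to z^2\!\int\!\ell\cdot D\ell\,dt,\qquad\frac{T\langle p\cdot h\rangle}N\to z\!\int\!\ell\cdot h\,dt,\qquad Tm^2\to\!\int\!|\gamma-x_0|^2dt.
$$
Finally, $h=\partial_\theta F+Su$ with constant $u$, and $\int\ell\cdot Su\,dt=-\int\dot\ell\cdot u\,dt=0$. Combining the three limits gives the last expression in Eq. (8). ∎

### D. Amplitude ratio and exponents

On the side where the reference is stable, project the linear-noise equation onto the critical mode. Its coordinate relaxes at the rate $|\mathrm{Re}\,\lambda|$ and has the variance $\langle\ell^*\cdot D\ell\rangle/(2|\mathrm{Re}\,\lambda|)+O(1)$. The other transverse modes and all cross-correlations remain bounded. The phase mode of a cycle does not contribute to the distance. Hence
$$
\chi=\frac{d_c\langle\ell^*\cdot D\ell\rangle}{2|\mathrm{Re}\,\lambda|}+O(1),
$$
where $d_c=2$ for a Hopf pair and $d_c=1$ otherwise. It follows that $\varepsilon^2\chi t_r\to d_cK^2/2$, and Eq. (7) gives Eq. (9).

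At a simple transversal crossing, the nearby nontrivial solutions form a single curve parametrized by the critical amplitude $a$, with $m\asymp|a|$. This is the Crandall–Rabinowitz theorem [21], applied to $F$, the return map, or its square, and the Hopf theorem [14]. Both follow from the implicit function theorem, so the curve is analytic for mass-action kinetics. For folds, the condition $\langle\ell\cdot\partial_\theta F\rangle\neq0$ allows the implicit function theorem to be applied directly.

Thus $\varepsilon$, $\Delta\sigma$, and $\omega/\omega_0$ are analytic in $a$. This gives Eq. (10) and $|\partial_\theta\Delta\sigma|\asymp|a|^{k-q}$. At Hopf and period-doubling points, a shift by half a period preserves the orbit and reverses $a$ at leading order. The leading powers are therefore even.

In the named rows of Table I that involve cycles, $k$ takes its smallest allowed value. There $\partial_\theta\ln(\omega/\omega_0)=O(|a|^{k-q})$, so $\bar V$ and $\mathrm{Var}\,\sigma$ have the same exponent.

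## S.III. General inequality among $\alpha$, $\beta$, and $b$

### A. Finite observation time

Let $x(t;\theta)$ be a family of solutions with $\partial_\theta x(0)=u(x(0))$, and put
$$
\eta=\partial_\theta x-u(x)-\kappa tF(x).
$$
Using $\dot F=SF$, we find $\dot\eta=S\eta+h$ and $\eta(0)=0$. With $d\tau/d\theta=-\kappa\tau$,
$$
\frac{d\langle\sigma\rangle_\tau}{d\theta}=\langle f\rangle_\tau+\langle\partial_x\sigma\cdot\eta\rangle_\tau+\kappa\langle t\dot\sigma\rangle_\tau-\kappa\big[\sigma(x(\tau))-\langle\sigma\rangle_\tau\big].
$$
The last two terms cancel after integration by parts.

Next, $\frac d{dt}(p\cdot\eta)=p\cdot h-\partial_x\sigma\cdot\eta$, and $p\cdot\eta$ vanishes at both ends. Therefore
$$
\frac{d\langle\sigma\rangle_\tau}{d\theta}=\langle f\rangle_\tau+\langle p\cdot h\rangle_\tau.\tag{S5}
$$
Define $g_\rho=\mathcal A_\rho\nabla_\rho\cdot D^{-1}h$. Then $\sum_\rho g_\rho\nabla_\rho=h$ and $\sum_\rho g_\rho^2/\mathcal A_\rho=h\cdot D^{-1}h$. With $s_\tau=\langle f-\sum_\rho\mu_\rho g_\rho\rangle_\tau$, Eq. (S5) becomes
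$$
\frac{d\langle\sigma\rangle_\tau}{d\theta}-s_\tau=\Big\langle\sum_\rho g_\rho(\mu_\rho+\nabla_\rho\cdot p)\Big\rangle_\tau.
$$
The Cauchy–Schwarz inequality and Eq. (4) give Eq. (11). The bounds on $i_\tau$ and $s_\tau$ follow from Lemma 1.

### B. Long-time limit

For linearly stable fixed points and cycles, Eq. (S2) holds whatever the type of bifurcation. With $\delta=0$, it gives the first inequality in Eq. (12).

For other attractors, assume that $\langle\sigma\rangle_\tau\to\bar\sigma(\theta')$ for all $(x(0),\theta')$ near a given pair $(x,\theta)$. Define $m$ and $\mathrm{Var}\,\sigma$ as the upper limits of $m_\tau$ and $V_\tau$ when $\tau\to\infty$ and $(x(0),\theta')\to(x,\theta)$ jointly. If the variance is infinite, as for the chaotic attractors of Ref. [9], there is nothing to prove.

Otherwise, fix $\zeta>0$. Integrate the bound (11) from $\theta$ to a sufficiently close $\theta'$, and let $\tau\to\infty$. This gives
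$$
|\Delta\sigma(\theta')-\Delta\sigma(\theta)|\le C|\theta'-\theta|\,(m+\zeta)\big(1+\sqrt{\mathrm{Var}\,\sigma+\zeta}\big).
$$
Dividing by $|\theta'-\theta|$, and letting $\theta'\to\theta$ and then $\zeta\to0$, proves the first inequality in Eq. (12) wherever the derivative exists.

Inserting Eq. (3), we obtain $|\varepsilon|^{-\beta}\le C|\varepsilon|^{b-\alpha/2}$ as $\varepsilon\to0$. Hence $\alpha-2\beta\ge2b$. ∎
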